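\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Afrak}{\mathfrak{A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{\scshape Large circuits in 3-connected tame matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Answering a question from Bowler's list of open problems on infinite matroids, we prove that a 3-connected tame matroid whose finite minors are all Dowling matroids has no uncountable circuit.

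More generally, for every uncountable regular cardinal $\kappa$, a 3-connected tame matroid has a circuit of size at least $\kappa$ if and only if its dual has $U_{2,\kappa}$ or $M(K_{3,\kappa})$ as a minor. So these two matroids and their duals are the unavoidable minors of 3-connected tame matroids with at least $\kappa$ elements.
\end{abstract}

\section{Introduction}

Halin proved that if $\kappa$ is an uncountable regular cardinal then every $k$-connected graph with at least $\kappa$ vertices includes a subdivision of $K_{k,\kappa}$~\cite{Halin}. There are related results for finite and countable graphs~\cite{OOT}, and for graphs of any infinite cardinality~\cite{GH}. For finite matroids, Ding, Oporowski, Oxley and Vertigan showed that every sufficiently large 3-connected matroid has as a minor $U_{2,n}$, $M(K_{3,n})$, the dual of one of these, or a wheel, whirl or spike of rank $n$~\cite{DOOV}.

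The circuits of an infinite matroid~\cite{axioms}, unlike the cycles of a graph, can have any cardinality. So here we may also ask which structures make a single circuit large. A matroid is \emph{tame} if no circuit has infinite intersection with a cocircuit, and \emph{wild} otherwise. Bowler, Carmesin and Christian call a tame matroid \emph{graphic} if its finite minors are graphic. They proved that all circuits of a 3-connected graphic matroid are countable~\cite{BCC}. Their proof takes place in a topological space representing the matroid.

Dowling geometries~\cite{Dowling} are the group-labelled analogues of the cycle matroids of complete graphs. Let us call an infinite matroid \emph{Dowling} if it is tame and each of its finite minors is a minor of a Dowling geometry. The theorem just quoted prompted the following question, which is Problem~3.1 in the list~\cite{OP}.

\begin{que}\label{que}
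Are all circuits of a 3-connected Dowling matroid countable?
\end{que}

We shall answer this by characterising the 3-connected tame matroids that have a large circuit, with no assumption about representability. It is convenient to begin with cocircuits. There are two obvious 3-connected finitary matroids with a cocircuit of size $\kappa$: the $\kappa$-point line $U_{2,\kappa}$, and the finite cycle matroid $M(K_{3,\kappa})$. Among wild matroids there are further examples.

\begin{eg}\label{spike}
Let $N$ be the truncation of $M(K_{2,\kappa})$, whose bases are the spanning trees with one edge removed; see~\cite{wild} for this construction. It is an infinite spike, and is 3-connected just as finite spikes are. The edges at one of the two vertices of degree $\kappa$, together with any one further edge, form both a circuit and a cocircuit of $N$. So $N$ is wild and has a cocircuit of size $\kappa$.

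Each minor of $N$ is a minor of $M(K_{2,\kappa})$ or the truncation of one. Such a matroid has only finitely many points if its rank is 2. If it is finitary and has infinite rank then it is not a truncation, so its circuits have size at most 4. Thus neither $U_{2,\kappa}$ nor $M(K_{3,\kappa})$ is a minor of $N$.
\end{eg}

Our main result is that for tame matroids the two obvious examples tell the whole story.

\begin{thm}\label{main}
Let $\kappa$ be an uncountable regular cardinal and let $M$ be a 3-connected tame matroid.
\begin{enumerate}
\item $M$ has a cocircuit of size at least $\kappa$ if and only if it has $U_{2,\kappa}$ or $M(K_{3,\kappa})$ as a minor.
\item $M$ has a circuit of size at least $\kappa$ if and only if it has $U_{2,\kappa}^*$ or $M^*(K_{3,\kappa})$ as a minor.
\end{enumerate}
\end{thm}

It follows that every 3-connected tame matroid with at least $\kappa$ elements has one of these four matroids as a minor (Corollary~\ref{four}). This is a matroid version of Halin's theorem for $k=3$ and an uncountable version of the theorem in~\cite{DOOV}. It also follows that the answer to Question~\ref{que} is yes, even for the larger class of frame matroids.

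\begin{thm}\label{dowling}
Let $M$ be a 3-connected tame matroid all of whose finite minors are frame matroids. Then every circuit of $M$ is countable. In particular this holds for all 3-connected Dowling matroids.
\end{thm}

This includes the countability theorem of~\cite{BCC}, which thereby gets a proof without topology. In fact we can say exactly which minor-closed classes could replace the frame matroids here (Corollary~\ref{classes}).

The idea behind the proof is taken from the work of Bowler and Carmesin on $\Psi$-matroids~\cite{ubiquity}. They study tame matroids built on a locally finite graph or along a tree, and show that a circuit and a cocircuit cannot accumulate at the same end. For otherwise the circuit could be rerouted on its way to that end, in a manner incompatible with tameness. Our matroids come with no graph or tree, and so with no ends. What survives is a statement about rank. If we think of a matroid with a fixed base as a matrix, then it says that the support of a column and the support of a row always determine a submatrix of finite rank (Theorem~\ref{key}). In its proof a pair of ultrafilters stands in for the common end.

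We then take a small elementary submodel, find a suitable finite configuration outside it, and copy this configuration $\kappa$ many times. This scheme is standard in infinite combinatorics~\cite{Soukup}. The difficulty is that the copies might interact with each other, or might depend on elements outside the submodel. The finite rank theorem rules out both possibilities.

After collecting some background in Section~\ref{prelims}, we prove the finite rank theorem in Section~\ref{rank}. The finite configurations are introduced in Section~\ref{petals}. Theorem~\ref{main} is proved in Section~\ref{large} and Theorem~\ref{dowling} in Section~\ref{frames}. Section~\ref{outlook} lists some cases which we leave open.

\section{Preliminaries}\label{prelims}

We follow~\cite{Oxley,axioms} for matroid terminology. From now on $M$ is a matroid with ground set $E$, and $\kappa$ is an uncountable regular cardinal. Ranks take values in $\Nbb\cup\{\infty\}$.

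\subsection{Infinite matroids}

We shall use the following facts from~\cite{axioms} without comment. A circuit and a cocircuit cannot have exactly one element in common. If $e\notin X$ then either $X+e$ includes a circuit through $e$, in which case $X$ \emph{spans} $e$, or else some cocircuit through $e$ avoids $X$. If $B$ and $B'$ are bases and $B\sm B'$ is finite, then $|B\sm B'|=|B'\sm B|$. Each circuit of a minor $M/C\backslash D$ has the form $o\sm C$ for a circuit $o$ of $M$ avoiding $D$, and dually. In particular, tameness passes to minors as well as to duals.

The \emph{order} of a partition $(X,Y)$ of $E$ is the number of elements that must be removed from the union of a base of $X$ and a base of $Y$ to get a base of $M$. It does not depend on the choices made, it is the same in $M$ and in $M^*$, and if it is 0 then no circuit meets both $X$ and $Y$~\cite{BW}. We say $M$ is \emph{3-connected} if for $k=1,2$ there is no partition of order less than $k$ with at least $k$ elements on each side. Infinite 3-connected matroids are simple.

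\begin{lem}\label{line}
Suppose that $M$ has finite rank and has a set $P$ of at least $\kappa$ elements, any two of which form an independent set. Then $M$ has $U_{2,\kappa}$ as a minor.
\end{lem}

\begin{proof}
Pick $e\in P$ and consider the parallel classes of $P-e$ in $M/e$. If one of them has at least $\kappa$ elements, then $M$ has $U_{2,\kappa}$ as a restriction. Otherwise there are at least $\kappa$ classes, since $\kappa$ is regular, and we apply induction on the rank to $M/e$.
\end{proof}

\subsection{Fundamental graphs}

Fix a base $B$ of $M$. We call the elements of $B$ \emph{rows} and the other elements \emph{columns}. We write $o_f$ for the fundamental circuit of a column $f$ and $b_z$ for the fundamental cocircuit of a row $z$. The three statements that $z\in o_f$, that $f\in b_z$, and that $B-z+f$ is a base are equivalent. If they hold, we say that $z$ and $f$ are \emph{adjacent}, or \emph{$B$-adjacent} if the base needs to be named. This defines the \emph{fundamental graph} $\Gamma$, a bipartite graph with vertex set $E$. We write $\Gamma(e)$ for the set of neighbours of $e$. Thus $\Gamma(f)=o_f-f$ and $\Gamma(z)=b_z-z$.

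For $X\se E$, let $M[X]$ be the minor obtained by contracting the rows outside $X$ and deleting the columns outside $X$. It has $B\cap X$ as a base, and its fundamental graph is the subgraph of $\Gamma$ induced by $X$.

For a set $Z$ of rows and a set $F$ of columns, let
\[
\rho(Z,F)=\text{the rank of $F$ in $M/(B\sm Z)$}.
\]
If $Z\cup F\se X$, this has the same value in $M[X]$ as in $M$. For a finite matroid with a standard representation it is the rank of a submatrix, and for general finite matroids it is the linking function of Schrijver~\cite{Schrijver}. Its basic properties carry over to infinite matroids.

\begin{lem}\label{rho}
\begin{enumerate}
\item $\rho(Z,F)$ is also the rank of $Z$ in $M^*/(E\sm(B\cup F))$.
\item $\rho$ is monotone and subadditive in each argument. It does not change if we add to $Z$ rows with no neighbour in $F$, or add to $F$ columns with no neighbour in $Z$.
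\item Suppose that there are $z_0,z_1,\ldots\in Z$ and $f_0,f_1,\ldots\in F$ such that each $z_n$ is adjacent to $f_n$ but not to any $f_m$ with $m<n$. Then $\rho(Z,F)=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
A finite set $F'\se F$ is independent in $M/(B\sm Z)$ if and only if there is some $Z'\se Z$, necessarily of the same size, such that $(B\sm Z')\cup F'$ is a base. So $\rho(Z,F)$ is the supremum of the sizes of such pairs $Z',F'$. This description is invariant under duality, which gives (1).

Hence $\rho$ is the rank function of a matroid in each argument. The rows and columns mentioned in (2) are loops of these matroids, so (2) follows. For (3), the cocircuit $b_{z_n}$ shows that $f_n$ is not spanned by $(B\sm Z)\cup\{f_0,\ldots,f_{n-1}\}$.
\end{proof}

We say that $Z$ \emph{spans} a row or a set of rows \emph{over} $F$ if it does so in the matroid $M^*/(E\sm(B\cup F))$. This relation is transitive, and it persists when $F$ is replaced by a subset. If $Z$ spans $Z'$ over $F$, then $\rho(Z\cup Z',F)=\rho(Z,F)$. If $\rho(Z,F)$ is finite, then some finite subset of $Z$ spans $Z$ over $F$.

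\begin{lem}\label{order}
Let $K\se E$, and suppose that no row in $K$ has a neighbour outside $K$. Then $(K,E\sm K)$ has order $\rho(B\sm K,K\sm B)$.
\end{lem}

\begin{proof}
By assumption $B\sm K$ is a base of $E\sm K$. To extend $B\cap K$ to a base of $K$ we add a base of $K\sm B$ in $M/(B\cap K)$. Removing these added elements from the union of the two bases leaves $B$.
\end{proof}

In particular, $M$ is the direct sum of its restrictions to the components of $\Gamma$.

\subsection{Elementary submodels}\label{models}

We need only the following standard facts; see~\cite{Soukup}. Given finitely many parameters and a sufficiently large regular cardinal $\theta$, there is an elementary submodel $\Afrak$ of $H(\theta)$ that contains the parameters, has size less than $\kappa$, and meets $\kappa$ in an ordinal. Finite sets and finite sequences of members of $\Afrak$ belong to $\Afrak$, as does every member of $H(\theta)$ that is definable from members of $\Afrak$. Every nonempty set in $\Afrak$ has a member in $\Afrak$. Finally, every member of $\Afrak$ of size less than $\kappa$ is a subset of $\Afrak$.

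\section{A circuit and a cocircuit interact in finite rank}\label{rank}

Throughout this section $M$ is tame and $B$ is a base of $M$. Our goal is the following theorem.

\begin{thm}\label{key}
For every row $x$ and every column $y$, the rank $\rho(\Gamma(y),\Gamma(x))$ is finite.
\end{thm}

Tameness enters through the next lemma, which lets us pass to the limit of a sequence of reroutings.

\begin{lem}\label{splice}
Let $Z$ be a subset of a circuit, let $F$ be a subset of a cocircuit, let $X\se E$ and let $e\notin X\cup Z$. Suppose that $X\cup Z'$ spans $e$ for every cofinite subset $Z'$ of $Z$. Then $X\sm F'$ spans $e$ for some cofinite subset $F'$ of $F$.
\end{lem}

\begin{proof}
If a cocircuit $b$ through $e$ avoided $X$, then it would avoid $X\cup(Z\sm b)$. As $Z\sm b$ is cofinite in $Z$, this is impossible. So there is a circuit $o$ with $e\in o\se X+e$, and we take $F'=F\sm o$.
\end{proof}

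For the rest of the section let $Z=\Gamma(y)$ and $F=\Gamma(x)$, and suppose for a contradiction that $\rho(Z,F)=\infty$.

The sets $Z'\se Z$ for which $\rho(Z',F)$ is finite form a proper ideal, by Lemma~\ref{rho}. Let $\Ucal$ be an ultrafilter on $Z$ disjoint from this ideal. The sets $F'\se F$ for which $\rho(Z',F')$ is finite for some $Z'\in\Ucal$ also form a proper ideal. Let $\Vcal$ be an ultrafilter on $F$ disjoint from it. Then
\begin{equation}\label{rich}
\rho(Z',F')=\infty\quad\text{for all $Z'\in\Ucal$ and $F'\in\Vcal$.}
\end{equation}
In particular neither ultrafilter is principal. The phrases `almost all $z$' and `almost all $f$' will refer to $\Ucal$ and $\Vcal$ respectively.

\begin{lem}\label{generic}
Let $B'$ be a base whose symmetric difference with $B$ is finite.
\begin{enumerate}
\item Almost all $z$ have the property of being $B'$-adjacent to almost all $f$.
\item Almost all $f$ have the property of being $B'$-adjacent to almost all $z$.
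\end{enumerate}
\end{lem}

\begin{proof}
Condition \eqref{rich} is invariant under duality, so it is enough to prove (1). In this proof adjacency refers to $B'$. Suppose that (1) fails. Then there is $Z_0\in\Ucal$ with $Z_0\se B'$ such that each element of $Z_0$ is nonadjacent to almost all $f$.

The cocircuit $F+x$ meets $B'$ in a finite set. For each $f\in F\sm B'$, the fundamental circuit of $f$ with respect to $B'$ must meet this cocircuit a second time. So there is some $g\in B'$ that is adjacent to almost all $f$. Note that $g\notin Z_0$.

We recursively choose $z_n\in Z_0$ and $f_n\in F\sm B'$ such that $f_n$ is adjacent to $g$ and to $z_n$, but not to any $z_m$ with $m<n$. To see that this is possible, let $F'$ consist of those $f\in F\sm B'$ that are adjacent to $g$ but not to any earlier $z_m$. Then $F'\in\Vcal$. If no element of $F'$ had a neighbour in $Z_0$, then $F'$ would be spanned by $(B\sm Z_0)\cup(B'\sm B)$. This would give $\rho(Z_0,F')\le|B'\sm B|$, contrary to \eqref{rich}.

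Let
\[
X=(B'\sm\{g,z_1,z_2,\ldots\})\cup\{f_1,f_2,\ldots\}.
\]
For each $n$, the fundamental circuit of $f_n$ shows that $X\cup\{z_m\mid m\ge n\}$ spans $g$. So by Lemma~\ref{splice} there is a circuit $o\se X+g$. It is not a subset of $B'$, so there is a least $i$ with $f_i\in o$. But then the fundamental cocircuit of $z_i$ with respect to $B'$ meets $o$ in $f_i$ only, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
We construct distinct elements $z_1,f_1,z_2,f_2,\ldots$, with $z_i\in Z$ and $f_i\in F-y$, such that for every $n\ge0$ the sets
\[
B_n=(B\sm\{z_1,\ldots,z_n\})\cup\{f_1,\ldots,f_n\}\quad\text{and}\quad B_n'=B_n-z_{n+1}+y
\]
are bases and $z_{n+1}$ is $B_n$-adjacent to almost all $f$.

By Lemma~\ref{generic} there is some $z_1\in Z$ that is $B$-adjacent to almost all $f$. Since $z_1\in\Gamma(y)$, the set $B_0'$ is a base.

Suppose that we have chosen all elements up to $z_{n+1}$. By part (2) of Lemma~\ref{generic} we can pick a new element $f_{n+1}\in F-y$ that is $B_n$-adjacent to $z_{n+1}$ and $B'_n$-adjacent to almost all $z$. The first of these properties makes $B_{n+1}$ a base. By part (1) we can now pick a new element $z_{n+2}\in Z$ that is $B'_n$-adjacent to $f_{n+1}$ and $B_{n+1}$-adjacent to almost all $f$. Then $B'_{n+1}=B'_n-z_{n+2}+f_{n+1}$ is a base too. This completes the construction.

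Let $X=(B\sm\{z_1,z_2,\ldots\})\cup\{f_1,f_2,\ldots\}$. For each $n$ the set $X\cup\{z_m\mid m>n\}$ includes $B_n$, and so spans $y$. By Lemma~\ref{splice}, applied to the $z_m$ and the $f_m$, there is some $n$ such that $X\sm\{f_m\mid m>n\}$ spans $y$. But this set is included in $B'_n-y$, which contradicts the independence of $B_n'$.
\end{proof}

\section{Petals}\label{petals}

We keep a fixed base $B$. In this section we describe the finite configurations from which our minors will be assembled.

\begin{dfn}
Let $x$ and $v$ be distinct rows. An \emph{$(x,v)$-petal} is an induced path $f_1r_1f_2\ldots r_{k-1}f_k$ in $\Gamma-x-v$, where $k\ge2$, the $f_i$ are columns and the $r_i$ are rows, such that
\begin{itemize}
\item $f_1$ is adjacent to $x$;
\item $\rho(\{x,v\},\{f_1,f_k\})=2$;
\item none of the \emph{middle columns} $f_2,\ldots,f_{k-1}$ is adjacent to $x$ or $v$.
\end{itemize}
We use the same symbol for a path and its vertex set. Two paths are \emph{apart} if they are disjoint and no edge of $\Gamma$ joins them.
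\end{dfn}

\begin{lem}\label{flower}
Suppose that for some rows $x$ and $v$ there are $(x,v)$-petals $(W_\alpha\mid\alpha<\kappa)$ that are pairwise apart. Then $M$ has $U_{2,\kappa}$ or $M(K_{3,\kappa})$ as a minor.
\end{lem}

\begin{proof}
Let $L=\{x,v\}$ and $N=M[L\cup\bigcup_\alpha W_\alpha]$. Then $N/L$ is the direct sum of its restrictions to the $W_\alpha$.

First we shrink each petal to three elements. Let $W_\alpha=f_1r_1\ldots f_k$, and put $A_\alpha=\{f_2,\ldots,f_{k-1}\}$ and $T_\alpha=\{f_1,r_1,f_k\}$. For $1<i<k$ the set $\{r_{i-1},f_i,r_i\}$ is a circuit of $N$. So each of $A_\alpha+r_1$ and $A_\alpha+r_{k-1}$ spans all $k-1$ rows of $W_\alpha$ in $N$, and is a base of $W_\alpha$ in $N/L$. In $N/L$ the column $f_1$ is parallel to $r_1$, and $f_k$ is parallel to $r_{k-1}$. Hence $T_\alpha$ consists of three parallel nonloops of $N/(L\cup A_\alpha)$. Moreover, since $\rho(L,\{f_1,f_k\})=2$, the columns $f_1$ and $f_k$ together with the rows of $W_\alpha$ span $L$ in $N$. Thus $A_\alpha\cup T_\alpha$ spans $L$ in $N$.

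Let $N'$ be obtained from $N$ by contracting all the sets $A_\alpha$ and then restricting to $L\cup\bigcup_\alpha T_\alpha$. The union of the $A_\alpha$ is independent in $N/L$, so $L$ is independent in $N'$. By the above, $N'/L$ is the direct sum of copies of $U_{1,3}$ on the sets $T_\alpha$, and each $T_\alpha$ spans $L$ in $N'$. It follows that each $T_\alpha$ is an independent cocircuit of $N'$, and that the union of any $n\geq1$ of them has rank $n+2$.

Write $T_\alpha=\{a^1_\alpha,a^2_\alpha,a^3_\alpha\}$ and fix $i\neq j$. Contracting all the elements $a^i_\alpha$ in $N'$ gives a matroid of rank 2, in which no $a^j_\alpha$ is a loop. If the $a^j_\alpha$ fall into $\kappa$ many parallel classes, we have found $U_{2,\kappa}$. Otherwise $\kappa$ many of them are parallel, and we delete from $N'$ the triples $T_\alpha$ for all other $\alpha$. For any two remaining indices $\alpha$ and $\beta$, there is a circuit of $N'$ consisting of $a^j_\alpha$, $a^j_\beta$ and some elements of the form $a^i_\gamma$. It meets no $T_\gamma$ just once, so it equals
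\begin{equation}\label{square}
\{a^i_\alpha,a^j_\alpha,a^i_\beta,a^j_\beta\}.
\end{equation}
After doing this for each of the three pairs $\{i,j\}$, we may assume that all sets of the form \eqref{square} are circuits.

Now identify $a^i_\alpha$ with the edge $i\alpha$ of $K_{3,\kappa}$. We claim that $N'\backslash L=M(K_{3,\kappa})$. The 4-cycles are dependent by \eqref{square}. The 6-cycles are dependent because each lies in a set of rank 5.

Conversely, suppose that some circuit $o$ of $N'\backslash L$ includes no cycle. It meets no $T_\alpha$ just once, and it is not included in any one $T_\alpha$. The only such forests have the form $\{a^i_\alpha,a^j_\alpha,a^i_\beta,a^l_\beta\}$ with $\{i,j,l\}=\{1,2,3\}$. By \eqref{square} this set spans $a^j_\beta$. So it spans $T_\beta$, hence $L$, and hence $T_\alpha$. Thus it has rank 4, and is not a circuit. The two matroids therefore have the same dependent sets.
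\end{proof}

In Lemma~\ref{flower} all petals share the same second row $v$. Tameness prevents the second rows from drifting along a circuit, in the following sense.

\begin{lem}\label{drift}
Let $M$ be tame, let $x$ be a row and let $y$ be a column. Then there are no rows $v_1,v_2,\ldots\in\Gamma(y)$ and paths $W_1,W_2,\ldots$, pairwise apart, such that for every $n$
\begin{enumerate}
\item $W_n$ is an $(x,v_n)$-petal, and none of its rows is adjacent to $y$;
\item $\rho(\{x,v_1,\ldots,v_{n-1}\},W_n\sm B)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose for a contradiction that there are such rows and paths. Passing to a subsequence, we may assume that the last column of $W_n$ is adjacent to $x$ either for all $n$ or for no $n$.

In the first case both end columns of $W_n$ lie in $\Gamma(x)$. By (1) and (2), the row $v_n$ is not spanned by $\{x,v_1,\ldots,v_{n-1}\}$ over these two columns, and so it is not spanned by that set over $\Gamma(x)$. Hence $\rho(\{v_1,v_2,\ldots\},\Gamma(x))=\infty$, contrary to Theorem~\ref{key}.

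In the second case we shall reach the same contradiction after a change of base. Let $V=\{x,v_1,v_2,\ldots\}$. By (1), no $W_n$ meets $V+y$. We replace $M$ by its tame minor $M[V\cup\{y\}\cup\bigcup_nW_n]$. Now $o_y\se V+y$, and $M/V$ is the direct sum of the loop $y$ and its restrictions to the $W_n$.

Let $W_n=f_1r_1\ldots f_k$, and put $B_n=\{f_1,\ldots,f_{k-1}\}$. The only neighbour of $x$ in $W_n$ is $f_1$, so the sets
\begin{equation}\label{chain}
\{x,f_1,r_1\},\qquad\{r_{i-1},f_i,r_i\}\ \ (1<i<k),\qquad\{r_{k-1},f_k\}
\end{equation}
are circuits of $M/(V-x)$. In $M/V$, therefore, $B_n$ spans $r_1,\ldots,r_{k-1}$ in turn, and so is a base of $W_n$. Hence $B'=V\cup\bigcup_nB_n$ is a base of $M$. Let $\Gamma'$ and $\rho'$ be defined with respect to $B'$. Since $o_y\se V+y$, every $v_n$ lies in $\Gamma'(y)$.

Let $c\in W_n\sm B'$. Its fundamental circuit with respect to $B'$ lies in $(V\cup B_n)+c$. The circuits \eqref{chain} show that $B_n+c$ spans $x$ in $M/(V-x)$, whereas $B_n$ does not. So $c$ is not spanned by $(V-x)\cup B_n$, and its fundamental circuit contains $x$. This proves that $W_n\sm B'\se\Gamma'(x)$.

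For either base, the columns in $W_n$ have no neighbours outside $V\cup W_n$. So for $Z\se V$, Lemma~\ref{rho}(2) gives
\[
\rho'(Z,W_n\sm B')=r_{M/(V\sm Z)}(W_n)-(k-1)=\rho(Z,W_n\sm B).
\]
By (1) and (2), this is 1 for $Z=\{x,v_1,\ldots,v_{n-1}\}$ and at least 2 once $v_n$ is added. As in the first case we obtain $\rho'(\Gamma'(y),\Gamma'(x))=\infty$, contrary to Theorem~\ref{key}.
\end{proof}

\section{Large cocircuits force large minors}\label{large}

In this section we prove Theorem~\ref{main}. Until its final proof, we fix a 3-connected tame matroid $M$ that has a cocircuit $b$ of size at least $\kappa$ but has no $U_{2,\kappa}$-minor. Let $B$ consist of a base of $E\sm b$ together with one element $x\in b$. Then $B$ is a base of $M$ and $\Gamma(x)=b-x$.

Let $\Afrak$ be an elementary submodel as in Section~\ref{models} containing $M$, $B$, $x$ and $\kappa$. We call an element of $E$, or a finite path in $\Gamma$, \emph{old} if it belongs to $\Afrak$, and \emph{new} otherwise. A path is old precisely when all its vertices are old. A row is \emph{tied} if it is old or has an old neighbour, and \emph{loose} otherwise. Let $R$ be the set of tied rows. As $|\Afrak|<\kappa$, we can fix a new column $w\in\Gamma(x)$.

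\begin{lem}\label{loose}
The column $w$ has a loose neighbour.
\end{lem}

\begin{proof}
Let $F=\Gamma(x)$. First we note that each tied row is spanned over $F$ by a finite set of old rows. This is trivial for old rows. If the row has an old neighbour $y$, then by Theorem~\ref{key} some finite set of rows spans $\Gamma(y)$ over $F$. By elementarity there is such a set in $\Afrak$, and its members are old.

Suppose for a contradiction that every row in $\Gamma(w)$ is tied. By Theorem~\ref{key}, finitely many of these rows span $\Gamma(w)$ over $F$. So there is a finite set $Z$ of old rows that spans $\Gamma(w)$ over $F$. The set
\[
P=\{f\in F\mid Z\text{ spans }\Gamma(f)\text{ over }F\}
\]
belongs to $\Afrak$ and contains the new element $w$. Hence $|P|\ge\kappa$.

Let $f,f'\in P$ be distinct. Over $\{f,f'\}$ the set $Z$ spans $\Gamma(f)\cup\Gamma(f')$, and so it spans every row. Thus $\rho(Z,\{f,f'\})=\rho(B,\{f,f'\})$, which is 2 because $M$ is simple. Applying Lemma~\ref{line} to $P$ in the finite rank matroid $M/(B\sm Z)$ gives a $U_{2,\kappa}$-minor, a contradiction.
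\end{proof}

\begin{lem}\label{onepetal}
For some tied row $v$ there is an $(x,v)$-petal $W$ whose columns are new, whose rows are loose, and whose middle columns have no tied neighbours.
\end{lem}

\begin{proof}
Consider the subgraph of $\Gamma$ induced by the new columns and the loose rows, and let $K$ be its component containing $w$. By Lemma~\ref{loose} we have $|K|\ge2$. Also $|E\sm K|\ge2$, since $x$ is old and has an old neighbour by elementarity.

No row in $K$ has a neighbour outside $K$, and any neighbour outside $K$ of a column in $K$ is tied. So by Lemma~\ref{order} and 3-connectivity,
\[
\rho(R,K\sm B)=\rho(B\sm K,K\sm B)\ge2.
\]
In other words, the columns in $K$ have rank at least 2 in $M_R=M/(B\sm R)$. As $w$ is adjacent to $x\in R$, it is not a loop of $M_R$.

Let $W=f_1r_1\ldots f_k$ be a shortest path in $K$ such that, in $M_R$, the column $f_1$ is equal or parallel to $w$ and the column $f_k$ is not spanned by $w$. By minimality $W$ is induced and its middle columns are loops of $M_R$, which means that they have no tied neighbours. The column $f_1$ has the same neighbours in $R$ as $w$, so it is adjacent to $x$. Finally, $\rho(R,\{f_1,f_k\})=2$ and $\rho(\{x\},\{f_1,f_k\})=1$. So there is some $v\in R$ with $\rho(\{x,v\},\{f_1,f_k\})=2$.
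\end{proof}

We fix such a path $W=f_1r_1\ldots f_k$. The next lemma will ensure that its copies do not interact.

\begin{lem}\label{apart}
There is a set $S\in\Afrak$ of paths such that $W\in S$ and every old path in $S$ is apart from $W$.
\end{lem}

\begin{proof}
Suppose not. We recursively choose old paths $W_0,W_1,\ldots$ as follows. Let $U_n$ be the union of the paths chosen before step $n$, a finite set of old elements. Let $S_n$ consist of those paths $f'_1r'_1\ldots f'_k$, beginning with a column, that avoid $U_n$ and in which each vertex has the same neighbours in $U_n$ as the corresponding vertex of $W$. This condition involves only finitely many old parameters, so $S_n\in\Afrak$. Clearly $W\in S_n$. By assumption there is an old path $W_n\in S_n$ that is not apart from $W$.

The vertices of $W$ are new and its rows are loose. So $W_n$ is disjoint from $W$, and some row $z_n$ of $W_n$ is adjacent to a column of $W$. Passing to a subsequence, we may assume that this is the same column $f_j$ for all $n$. Let $g_n$ be the $j$th column of $W_n$.

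Let $m<n$. Since $z_m$ is adjacent to $f_j$, it is adjacent to $g_n$. Since no row of $W$ is adjacent to the old column $g_m$, the row $z_n$ is not adjacent to $g_m$. Applying Lemma~\ref{rho}(3) to the rows $z_{2n}$ and the columns $g_{2n+1}$, we get
\[
\rho(\{z_0,z_2,\ldots\},\{g_1,g_3,\ldots\})=\infty.
\]
But these rows all lie in $\Gamma(f_j)$ and these columns all lie in $\Gamma(z_0)$. This contradicts Theorem~\ref{key}.
\end{proof}

We fix such a set $S$.

\begin{lem}\label{oldrow}
There is an old row $v$ such that $W$ is an $(x,v)$-petal.
\end{lem}

\begin{proof}
Suppose not. The middle columns of $W$ have no old neighbours, so this means that $x$ spans every old row over $\{f_1,f_k\}$. Hence
\begin{equation}\label{rankone}
\rho(Z,W\sm B)=1\quad\text{for every set $Z$ of old rows with $x\in Z$.}
\end{equation}
The tied row $v$ given by Lemma~\ref{onepetal} is not old, so it has an old neighbour $y$.

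We recursively choose old rows $v_n\in\Gamma(y)$ and old paths $W_n\in S$ such that $W_n$ is apart from $W_1,\ldots,W_{n-1}$ and conditions (1) and (2) of Lemma~\ref{drift} hold. At step $n$, these requirements on the pair $(v_n,W_n)$ involve only parameters from $\Afrak$. They are satisfied by the pair $(v,W)$. Indeed, $W$ is apart from the earlier paths by Lemma~\ref{apart}, its rows are not adjacent to $y$ because they are loose, and (2) holds by \eqref{rankone}. So by elementarity they are satisfied by a pair in $\Afrak$. The resulting sequences contradict Lemma~\ref{drift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Statement (2) is the dual of (1). Both $U_{2,\kappa}$ and $M(K_{3,\kappa})$ have a cocircuit of size $\kappa$, and cocircuits of minors extend to cocircuits. This gives the `if' direction of (1).

For the converse we may assume that $M$ has no $U_{2,\kappa}$-minor, so that we are in the situation of this section. Let $v$ be as in Lemma~\ref{oldrow}, and let $\Wcal$ be a maximal set of $(x,v)$-petals in $S$ that are pairwise apart. By elementarity we may choose $\Wcal$ in $\Afrak$. If $|\Wcal|<\kappa$, then every member of $\Wcal$ is old, and so is apart from $W$ by Lemma~\ref{apart}. But then we could add $W$ to $\Wcal$. Hence $|\Wcal|\ge\kappa$, and Lemma~\ref{flower} gives the desired minor.
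\end{proof}

\begin{cor}\label{four}
A 3-connected tame matroid has at least $\kappa$ elements if and only if it has $U_{2,\kappa}$, $U^*_{2,\kappa}$, $M(K_{3,\kappa})$ or $M^*(K_{3,\kappa})$ as a minor.
\end{cor}

\begin{proof}
The `if' direction is trivial. For the converse, the fundamental graph of any base is connected by Lemma~\ref{order}. If it has at least $\kappa$ vertices, then it has a vertex of degree at least $\kappa$, since $\kappa$ is uncountable and regular. So some fundamental circuit or cocircuit has size at least $\kappa$, and Theorem~\ref{main} applies.
\end{proof}

\section{Circuits of 3-connected Dowling matroids are countable}\label{frames}

Theorem~\ref{main} reduces questions like Question~\ref{que} to questions about finite matroids.

\begin{cor}\label{classes}
For a minor-closed class $\Kcal$ of finite matroids, the following are equivalent:
\begin{enumerate}
\item Every 3-connected tame matroid whose finite minors all lie in $\Kcal$ has only countable circuits.
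\item For some $n$, neither $U_{2,n}^*$ nor $M^*(K_{3,n})$ lies in $\Kcal$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{main} with $\kappa=\aleph_1$ shows that (2) implies (1). If (2) fails, then $\Kcal$ contains all the matroids $U_{2,n}^*$ or all the matroids $M^*(K_{3,n})$. Every finite minor of a finitary matroid is a minor of a finite restriction of it. So $\Kcal$ contains all finite minors of $U_{2,\aleph_1}^*$ or all finite minors of $M^*(K_{3,\aleph_1})$. Both of these are 3-connected and tame and have an uncountable circuit, so (1) fails.
\end{proof}

A finite matroid is a \emph{frame matroid} if it is a restriction of a finite matroid that has a base $V$ such that every element is spanned by at most two elements of $V$. The class of frame matroids is closed under taking minors and contains the Dowling geometries~\cite{Zaslavsky,Oxley}. The following is the familiar count of vertex degrees, which we include for completeness.

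\begin{lem}\label{count}
Let $N$ be a frame matroid all of whose cocircuits have size at least $g$. Then $g\cdot r(N)\le2|E(N)|$.
\end{lem}

\begin{proof}
Let $N$ be a restriction of $N'$, with $V$ a base of $N'$ as in the definition. If some element of $V$ is not spanned by $E(N)$, we can contract it in $N'$ without changing $N$. So we may assume that $|V|=r(N)$. For $v\in V$, let $E_v$ be the set of elements of $N$ not spanned by $V-v$. The complement of $E_v$ does not span $N$, so $E_v$ includes a cocircuit of $N$. Each element of $N$ lies in at most two of the sets $E_v$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dowling}]
The matroid $U_{2,7}^*$ has 7 elements and rank 5, and its cocircuits have size 3. The matroid $M^*(K_{3,5})$ has 15 elements and rank 8, and its cocircuits have size at least 4. Since $15>14$ and $32>30$, neither is a frame matroid, by Lemma~\ref{count}. So the class of frame matroids satisfies condition (2) of Corollary~\ref{classes} with $n=7$.
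\end{proof}

\section{Outlook}\label{outlook}

Theorem~\ref{main} does not extend as it stands to $\kappa=\aleph_0$. Take a ray together with two adjacent vertices joined to all its vertices. The finite cycle matroid of this planar graph is 3-connected and has an infinite cocircuit, but it has neither $U_{2,4}$ nor $M(K_{3,3})$ as a minor. It does have as a minor the finite cycle matroid of the \emph{infinite fan}, the graph consisting of a ray and a single vertex joined to all its vertices. The fan is the natural counterpart of the wheels and whirls in~\cite{DOOV}. Theorem~\ref{key} needs no assumption on cardinality, so it may also help with the following question.

\begin{oque}
Does every 3-connected tame matroid with an infinite cocircuit have as a minor $U_{2,\aleph_0}$, $M(K_{3,\aleph_0})$ or the finite cycle matroid of the infinite fan?
\end{oque}

Our proof uses the regularity of $\kappa$, both to obtain the submodel and for the pigeonhole arguments. It is also tailored to 3-connectivity, which is what allows the petals to be paths. For graphs neither restriction is needed~\cite{GH}.

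\begin{oque}
Does Theorem~\ref{main} hold for singular cardinals? For $k>3$, what are the unavoidable minors of $k$-connected tame matroids with an uncountable cocircuit?
\end{oque}

\end{document}
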